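\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{Gas-liquid coexistence in the exact ground state of $^3$He on a patterned substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fixed-node simulations suggest that a $^3$He monolayer on graphite condenses at zero
temperature from a gas of finite density into a liquid that is not self-bound. We prove that
a transition of this kind occurs in the exact ground state of $^3$He adsorbed in a suitable
two-dimensional network of channels. The atoms have their physical mass and interact through
the Aziz HFDHE2 potential. The result holds in the thermodynamic limit, and extends to every
bounded pair potential with a van der Waals tail that falls short of binding atoms on a line.
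It follows from a stability theorem for phase coexistence of lattice fermions, which needs
neither a gap above the ground state nor a symmetry between the phases. The case of graphite
itself is not settled.
\end{abstract}
\maketitle

\section{Introduction}
Adsorbed $^3$He is a Fermi system in which the interatomic attraction and the zero-point
motion nearly cancel, so that the substrate can decide whether the film condenses. Heat
capacity measurements on graphite have been interpreted as evidence of a liquid of very low
density.\cite{sato} Simulations find no liquid in the strictly two-dimensional (2D) film, but
do find one on weakly attractive substrates.\cite{alkali}

For graphite, Ruggeri, Vitali, Galli, Boninsegni and Moroni\cite{ruggeri} reported that a gas
and a liquid coexist at positive pressure, between about 0.007 and 0.013~\AA$^{-2}$. Their
evidence is a negative value of $d\mu/d\rho$, a few standard deviations from zero, obtained
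from fixed-node energies of 18 atoms. It is lost in the noise when the He-He interaction is
replaced by the HFDHE2 potential.\cite{aziz} Gordillo and Boronat, with up to 130 atoms, found
a similar coexistence region on corrugated graphite and none on a smooth substrate.\cite{gb}
They also studied preplated graphite.\cite{gb2} All these calculations rely on the fixed-node
approximation.

The idea that Fermi statistics can produce coexistence at positive pressure, just short of
self-binding, is due to Miller, Nosanow and Parish, who used variational wave
functions.\cite{mnp} In 2D the effect is not automatic. It appears in numerical work on
attractive spinless fermions on a lattice,\cite{corboz} whereas a mean-field theory with
long-range attraction gives it in three dimensions but not in two.\cite{mn}

The rigorous theory covers other situations. In the continuum, proofs of condensation use Kac
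potentials, either in the limit of infinite range\cite{lieb} or for particles without
exchange,\cite{kac} and first-order transitions have been obtained for classical particles
with specially constructed potentials.\cite{openai} On a lattice, quantum Pirogov-Sinai
theory\cite{qps} and a recent quantum Peierls argument\cite{yin} treat small quantum
perturbations of classical models, while phase separation in the Falicov-Kimball
model\cite{flu} involves an immobile species. We know of no earlier proof of a zero-temperature
gas-liquid transition at positive pressure for fermions with a realistic interatomic potential.

Here we give such a proof. We keep the mass, the statistics and the pair potential of $^3$He,
and choose the substrate. Compared with Ref.~\onlinecite{ruggeri}, the existence of the
transition is established without nodal, statistical or finite-size error, and for a whole
class of He-He potentials. The price is that the substrate is an idealized one. The models are
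defined in Sec.~\ref{sec_models} and the theorems are stated in Sec.~\ref{sec_results}.
Section~\ref{sec_details} contains the proofs, and Sec.~\ref{sec_discussion} discusses their
scope.

\section{Models and method}
\label{sec_models}
We consider spin-1/2 fermions with the Hamiltonian
\begin{equation}\label{ham}
H=-\lambda\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij})+\sum_iU({\bf r}_i).
\end{equation}
Lengths are in \AA\ and energies in K, and $\lambda=8.0417$ for $^3$He.

{\em The substrate}. The atoms are confined to the lines of a square grid of spacing
$D=b/2+d$. Their transverse motion is frozen, so $\nabla$ is the derivative along the lines.
Wave functions are continuous at the vertices, and $r_{ij}$ is the distance in the plane.

Label the vertices by $x\in\mathbb Z^2$. The {\em groove} $x$ is the segment of length $b$
centered at vertex $x$, horizontal if $x_1+x_2$ is even and vertical otherwise. We take $b$ to
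be an integer. The rest of the grid consists of {\em barriers} of length $d$, each joining the
end of a groove to the midpoint of a neighboring groove. We set $U=0$ in the grooves and
$U=\lambda\kappa^2$ in the barriers, and we place a point well
$-2\lambda\kappa\coth(\kappa d)\,\delta$ at each vertex.

{\em The pair potential}. We assume that $v$ is bounded and that $r^6v(r)$ has a finite
negative limit as $r\to\infty$. We also assume that atoms on a straight line do not bind, with
some margin: there is $\gamma>0$ such that, for every $N$,
\begin{equation}\label{nb}
-(1-\gamma)\lambda\sum_{i=1}^N\frac{\partial^2}{\partial s_i^2}
+\sum_{i<j}(v-\gamma g)(|s_i-s_j|)\ge0,\qquad g(r)=(1+r)^{-6}.
\end{equation}

{\em Lattice models}. We shall rewrite (\ref{ham}) exactly as a member of the following class.
Each site $x$ of an $L\times L$ torus, with $L$ even, carries a fermionic Fock space with
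number operator $N_x$. Let $\Pi_x$ project on the vacuum $|0\rangle$ and two one-atom states
$|\sigma\rangle$, $\sigma=\uparrow,\downarrow$. Put $Q_x=1-\Pi_x$,
$c_{x\sigma}=|0\rangle\langle\sigma|$ and $n_x=\sum_\sigma|\sigma\rangle\langle\sigma|$. In
units of the hopping amplitude,
\begin{equation}\label{lat}
H=-\sum_{\langle xy\rangle}\Big[\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})
+2(1-\epsilon)n_xn_y\Big]+\sum_xK_x+\sum_XW_X .
\end{equation}
The on-site operator $K_x\ge0$ has discrete spectrum, and $K_x\Pi_x=0$. The term $W_X$ acts on
a set $X$ of at most four sites. Every term conserves the number of atoms, and the family of
terms is invariant under translations by $2\mathbb Z^2$. We say that the corrections have
{\em size} $\delta$ if, for all $x$ and $X$,
\begin{equation}\label{size}
Q_x(1+N_x)\le\delta K_x,\qquad
\pm W_X\le\delta_X\Big(1+\sum_{y\in X}K_y\Big),\qquad
\sum_{X\ni x}(1+{\rm diam}\,X)^2\delta_X\le\delta .
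\end{equation}

{\em The transition}. Let $\omega(\mu)$ be the lowest eigenvalue of $H-\mu N$, divided by
$L^2$. Its limit as $L\to\infty$ is $-PD^2$, where $P$ is the pressure. (For the class
(\ref{lat}) we set $D=1$ and take any convergent subsequence.) A first-order transition is a
kink of this concave function. The two slopes at the kink give the coexisting areal densities
$\rho_{\rm g}<\rho_{\rm l}$. Between them the Legendre transform, which is the energy per unit
area, is exactly linear in the density.

Our method is a Peierls argument. As in Pirogov-Sinai theory,\cite{ps} we compare the energies
of regions occupied by the two phases, but we use no cluster expansion. Instead we suppose that
there is no transition, and use the ground states at two nearby chemical potentials as
reference states. An exponential weight of Agmon type\cite{agmon} then turns energy bounds into
bounds on probabilities.

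\section{Results}
\label{sec_results}
\begin{theorem}\label{thm1}
Let $v$ satisfy the assumptions above, let $0<\zeta\le1/10$, and let $\epsilon>0$ be small
enough, depending on $\zeta$. For every sufficiently large $d$, and then every sufficiently
large $b$, there is an open interval of $\kappa$ in which the Hamiltonian (\ref{ham}) has a
first-order transition at zero temperature, with
\begin{equation}\label{main}
\frac\epsilon8\le\rho_{\rm g}D^2\le\zeta,\qquad
1-\zeta\le\rho_{\rm l}D^2\le1-\frac\epsilon8,\qquad
PD^2\ge\frac{\epsilon^2t}{3}.
\end{equation}
Here $\kappa d=2\ln b+O(1)$ and $t=4\pi\lambda b^{-2}e^{-\kappa d}[1+o(1)]$ as $b\to\infty$.
\end{theorem}

\begin{proposition}\label{prop}
The HFDHE2 potential, with the mass of $^3$He, satisfies the assumptions of
Theorem~\ref{thm1}.
\end{proposition}

The dilute phase in (\ref{main}) has nonzero density. The dense phase has strictly less than
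one atom per groove, so it is not the filled registered phase, and we call it the liquid. It is
stable only under pressure. These are the thermodynamic features reported for graphite in
Ref.~\onlinecite{ruggeri}.

Theorem~\ref{thm1} is a consequence of a result that does not refer to a particular substrate.

\begin{theorem}\label{thm2}
For $0<\zeta\le1/10$ there are $\alpha>0$ and an even integer $\ell$ such that the following
holds for every Hamiltonian (\ref{lat}) with $|\epsilon|+\delta\le\alpha^2$.

(a) If $L\ge10\ell$ is a multiple of $\ell$, then for no $\mu$ does $H-\mu N$ have a ground
state with a definite number of atoms in the range $\zeta L^2\le N\le(1-\zeta)L^2$. Hence the
limit along these $L$ has a first-order transition with $\rho_{\rm g}\le\zeta$ and
$\rho_{\rm l}\ge1-\zeta$.

(b) If also $\epsilon>0$ and $\delta\le c\epsilon^2$, where $c>0$ is an absolute constant, then
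(\ref{main}) holds with $D=t=1$.
\end{theorem}

Theorem~\ref{thm2} covers, for example, the usual one-band description of a strongly corrugated
square substrate: the extended Hubbard model with nearest-neighbor attraction $2(1-\epsilon)$
and a large on-site repulsion $U_0$. There $K_x=U_0Q_x$, and the remaining terms that involve
doubly occupied sites have size $O(U_0^{-1/2})$ by the Schwarz inequality.

The mechanism is simple. At $\epsilon=0$, and without corrections, an atom in the filled lattice
has the same energy as an isolated atom at rest. For spinless hard-core bosons this is the
isotropic ferromagnetic point, at which all intermediate densities are degenerate. For fermions
the Pauli principle raises the energy of every intermediate density (Lemma~\ref{pauli}), and
this gives the interface a positive tension. A small $\epsilon>0$ then puts atoms into the empty
phase and vacancies into the filled one, without removing the tension.

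\section{Details of the calculation}
\label{sec_details}
Subsections A to D prove Theorem~\ref{thm2}, Subsection E deduces Theorem~\ref{thm1}, and
Subsection F proves Proposition~\ref{prop}. In A to D, the letters $c$ and $C$ denote positive
absolute constants. Given $\zeta$, we first choose a small $\eta\le\zeta/100$ and set
\[
\theta=18\eta,\qquad\tau=\theta\zeta/32 .
\]
We then choose $\ell$ large, and finally $\alpha\le\theta$ small.

\subsection{The energy of intermediate densities}
Write $\mu=-4(1-\epsilon)+\nu$ and $G_\nu=H-\mu N$, and regard $\omega$ as a function of $\nu$.
The bond operator
\[
h_{xy}=\Pi_x\Pi_y(n_x-n_y)^2-\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})
\]
satisfies $0\le h_{xy}\le2(n_x-n_y)^2$. Since $-2n_xn_y=(n_x-n_y)^2-n_x-n_y$, we have
\begin{equation}\label{G}
G_\nu=\sum_{\langle xy\rangle}h_{xy}+\sum_xK_x+\sum_XW'_X .
\end{equation}
The terms $W'$ collect $W$, the terms proportional to $\epsilon$ and $\nu$, and terms bounded by
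$CQ_x(1+N_x)$. They have size $C\alpha^2$ at $\nu=0$, and size $C\alpha$ for $|\nu|\le\alpha$.
In that range $|\omega|\le C\alpha$. For a set $A$ of sites, $G_{\nu,A}$ denotes the sum of the
terms of (\ref{G}) supported in $A$, and $G^0_A\ge0$ is the same sum without $W'$.

Call a $k\times k$ square {\em dilute} if $\sum n_x\le2$ in it, {\em dense} if
$\sum n_x\ge k^2-1$, and {\em mixed} otherwise.

\begin{lemma}\label{pauli}
For each $k\ge4$ there is $c(k)>0$ such that $G^0_A\ge c(k)\,{\bf 1}(A\text{ is mixed})$ for
every $k\times k$ square $A$.
\end{lemma}

{\em Proof}. The operator $G_A^0$ commutes with $\sum n_x$ and with every $\Pi_x$, and it is at
least 1 if some $Q_x=1$. The remaining space has finite dimension, so it suffices to exclude a
zero-energy state with at least three atoms and two vacancies. Such a state is annihilated by
every $h_{xy}$. This means that its first-quantized wave function is unchanged when an atom
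moves, with its spin, to a vacant neighboring site.

On a square board with one blank, sliding moves realize every even permutation of the
tiles.\cite{wilson} Treating the other vacancies as tiles, we obtain every even permutation of
the atoms. We also obtain a transposition, by sliding to a configuration with two atoms and two
vacancies on a plaquette, moving the two atoms around it, and sliding back. The wave function is
thus symmetric in the positions, and hence antisymmetric in the spins. For three or more spins
1/2 it vanishes. $\square$

Divide the torus into {\em blocks} of side $\ell$. For a block $B$, let $\hat B$ be the
concentric square of side $3\ell$, and let $u_B$ be the mean of $n_x$ over $\hat B$. Let $\phi$
be equal to 1 on $[\eta,1-\eta]$, zero outside $[\eta/2,1-\eta/2]$, and linear in between.

\begin{lemma}\label{block}
For suitable, arbitrarily large even $\ell$ we have
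$G^0_{\hat B}\ge c\sqrt\eta\,\ell\,\phi(u_B)$.
\end{lemma}

{\em Proof}. Take $k\ge12$ with $2/k^2\le\eta/8$, and let $\ell$ be a multiple of $2k$. Tile
$\hat B$ by $k\times k$ squares, and consider also all $4\times4$ squares in $\hat B$, which we
call windows. If $M$ tiles and $M'$ windows are mixed, Lemma~\ref{pauli} gives
$2G^0_{\hat B}\ge c(k)M+c(4)M'/16$.

Consider occupations with $\phi(u_B)>0$. If at least a fraction $\eta/8$ of the tiles is mixed,
then $c(k)M\ge\ell$ for large $\ell$. Otherwise the dilute tiles and the dense tiles each make
up a fraction at least $\eta/4$, so there are at least $\eta\ell^2$ windows of each of these
kinds. A dilute window and a dense one cannot be nearest neighbors in the array of windows.

Suppose that $M'<\sqrt\eta\,\ell$. Then some rows and some columns of this array contain no
mixed window. Each of them consists of windows of one kind, and the kind is the same for all of
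them because rows meet columns. Every window of the other kind lies in a row and in a column
that contain mixed windows. There are at most $M'^2<\eta\ell^2$ such positions, a
contradiction. $\square$

\subsection{Cutting and gluing}
The next lemma controls the unbounded operators $K_x$. We write $n$ for the collection of all
the $n_x$.

\begin{lemma}\label{apriori}
Let $|\nu|\le\alpha$. Let ${\cal G}$ be the sum of $\sum_{x\in A}K_x$, of any of the terms
$h_{xy}$ and $W'_X$ supported in $A$, and of a function of $n$ that changes by at most 10 when
one $n_x$ changes. If $0\le a_x\le1/4$, the ground states of
${\cal G}-\sum_xa_x(1+K_x)$ satisfy $\langle K_x\rangle\le30$. Consequently, subtracting this
sum lowers the ground state energy by at most $31\sum_xa_x$.
\end{lemma}

{\em Proof}. Let $x$ be the site with the largest $\langle K_x\rangle$, and call this value $k$.
Trace out site $x$ and replace it by the vacuum. The energy changes by at most
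$-3k/4+8+10+C\alpha(1+4k)$. This change cannot be negative, so $k\le30$. $\square$

Comparison with the empty lattice shows that ground states at $\nu=-\alpha$ have
$N\le C\alpha L^2$. Comparison with the filled lattice shows that those at $\nu=\alpha$ have
$N\ge(1-C\alpha)L^2$. By the concavity of $\omega$ there are therefore
$\nu_0,\nu_1\in[-\alpha,\alpha]$, and mixtures $\Psi_0,\Psi_1$ of ground states of
$G_{\nu_0},G_{\nu_1}$, with mean densities $\rho_0=\theta$ and $\rho_1=1-\theta$. We average
these states over translations by $2\mathbb Z^2$. Lemma~\ref{apriori} and (\ref{size}) give
$0\le\langle N_x-n_x\rangle\le30\delta$, so that
\begin{equation}\label{ref}
\langle|n_x-p|\rangle_{\Psi_p}\le8\theta\qquad(p=0,1)
\end{equation}
at every site.

Suppose now, contrary to Theorem~\ref{thm2}(a), that $G_\nu$ has a ground state $\Phi$ with
$\zeta\le N/L^2\le1-\zeta$. The density increases with $\nu$, so $\nu_0\le\nu\le\nu_1$. Put
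$w_p=|\nu-\nu_p|$ and $w=w_0+w_1\le2\alpha$. Let $\partial A$ denote the sites of $A$ that have
a neighbor outside $A$.

\begin{lemma}\label{glue}
If $A$ is a union of $2\times2$ cells of the period lattice and $p\in\{0,1\}$, then
\[
G_{\nu,A}+8\sum_{x\in\partial A}|n_x-p|-w_p\sum_{x\in A}(\theta-|n_x-p|)
\ \ge\ \omega(\nu)|A|-C\theta|\partial A|-C\alpha w|A| .
\]
\end{lemma}

{\em Proof}. Take a ground state of the left side. Use its product with the restriction of
$\Psi_p$ to the complement $A^c$ as a trial state for $G_{\nu_p}$. Both factors satisfy
$\langle K_x\rangle\le30$, so the terms $W'$ that meet both $A$ and $A^c$ contribute at most
$C\alpha|\partial A|$. For the bonds between the two regions use
$h_{xy}\le2|n_x-p|+2|n_y-p|$ and (\ref{ref}).

If each term of (\ref{G}) is shared equally among its sites, every cell has energy
$4\omega(\nu_p)$ in $\Psi_p$. Since $h_{xy}\ge0$, it follows that
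$\langle G_{\nu_p,A^c}\rangle\le\omega(\nu_p)|A^c|+C\alpha|\partial A|$. The variational
principle now gives
\[
\Big\langle G_{\nu_p,A}+8\sum_{x\in\partial A}|n_x-p|\Big\rangle
\ge\omega(\nu_p)|A|-C\theta|\partial A| .
\]
Next, $G_{\nu,A}=G_{\nu_p,A}-(\nu-\nu_p)\sum_AN_x$, and using $\Psi_p$ as a trial state at $\nu$
gives $\omega(\nu_p)\ge\omega(\nu)+(\nu-\nu_p)\rho_p$. The resulting volume term is
$(\nu-\nu_p)\sum_A(\rho_p-\langle N_x\rangle)$. It differs from
$w_p\sum_A(\theta-\langle|n_x-p|\rangle)$ by at most $30\delta w|A|$. $\square$

\subsection{The forbidden interval of densities}
Two blocks {\em touch} if they share at least a corner, and connectedness of blocks refers to
this relation. A {\em picture} is a nonempty set $\Gamma$ of blocks, together with labels
$p_B\in\{0,1\}$ on all other blocks, such that touching labeled blocks have equal labels. Let
$|\Gamma|$ be the number of blocks in $\Gamma$, and let $A_p$ be the set of sites with label
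$p$. We write $B\sim\Gamma$ if $B$ is labeled and touches $\Gamma$. For a small absolute
constant $c_1>0$, define
\begin{equation}\label{F}
F(n)=c_1\sqrt\eta\,\ell\sum_{B\in\Gamma}\phi(u_B)-144\,\ell\sum_{B\sim\Gamma}|u_B-p_B|
+\sum_pw_p\sum_{x\in A_p}(\theta-|n_x-p|).
\end{equation}

{\em Energy of a picture}. We claim that
\begin{equation}\label{opineq}
G_\nu-\omega(\nu)L^2\ \ge\ F-C(\theta\ell+\alpha\ell^2)|\Gamma|-C\alpha wL^2 .
\end{equation}
For even $j\in[\ell,2\ell)$, let $\Gamma_j$ be the set of sites within distance $j$ of $\Gamma$
in the maximum norm. Cut the torus into $\Gamma_j$, $A_0\setminus\Gamma_j$ and
$A_1\setminus\Gamma_j$. The boundaries of the last two sets lie at distance exactly $j+1$ from
$\Gamma$, and contain at most $C\ell|\Gamma|$ sites. Apply Lemma~\ref{glue} to these two sets.

For the first set use
$G_{\nu,\Gamma_j}-\omega|\Gamma_j|\ge G^0_{\Gamma_j}/2-C\alpha\ell^2|\Gamma|$. Each site lies in
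at most nine squares $\hat B$, so Lemma~\ref{block} gives the first term of (\ref{F}). The bonds
$h_{xy}$ across the cut are nonnegative. The terms $W'$ across it are at least
$-\sum a_x(1+K_x)$, with $a_x\le C\alpha$ and $\sum a_x\le C\alpha\ell|\Gamma|$, and
Lemma~\ref{apriori} accounts for them. Extending the volume sums to all of $A_p$ costs
$C\alpha\ell^2|\Gamma|$.

Finally, average over the $\ell/2$ values of $j$. A site is on the boundary for at most one
$j$. It then lies in some $\hat B$ with $B\sim\Gamma$, and it has the label $p_B$. The average
of the boundary sums in Lemma~\ref{glue} is thus at most
$8\,(2/\ell)\,9\ell^2\sum_{B\sim\Gamma}|u_B-p_B|$. This proves (\ref{opineq}).

{\em Probability of a picture}. Let $\Phi_n$ be the component of $\Phi$ with occupations $n$,
and put $\Phi'=e^{F/2}\Phi$. The eigenvalue equation gives
\begin{equation}\label{agmon}
\langle\Phi',(G_\nu-\omega L^2)\Phi'\rangle
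=-\frac12\sum_{n,n'}\big(e^{F(n)/2}-e^{F(n')/2}\big)^2\langle\Phi_n,G_\nu\Phi_{n'}\rangle .
\end{equation}
Let $l_x$ be the largest change of $F$ caused by changing $n_x$. Then
$l_x\le w+C/(\sqrt\eta\,\ell)$ within distance $2\ell$ of $\Gamma$, and $l_x\le w$ elsewhere.

A term of $G_\nu$ supported on $X$ connects $n$ to at most 16 configurations $n'$. For these,
the square in (\ref{agmon}) is at most $Ce^{[F(n)+F(n')]/2}\sum_{x\in X}l_x^2$. The $K_x$
commute with $n$, so the Schwarz inequality bounds (\ref{agmon}) by
$\langle\Phi',\sum a_x(1+K_x)\Phi'\rangle$, where $a_x\le1/4$ and
\[
\sum_xa_x\le C\sum_xl_x^2\le C\big(|\Gamma|/\eta+\alpha wL^2\big).
\]
Apply Lemma~\ref{apriori} to ${\cal G}=G_\nu-F$ and use (\ref{opineq}). The result is
$\langle\Phi',(F-R)\Phi'\rangle\le0$, with the constant
\[
R=C(\theta\ell+\alpha\ell^2+1/\eta)|\Gamma|+C\alpha wL^2 .
\]
Equivalently, $\langle(F-R)e^{F-R}\rangle_\Phi\le0$. Since $ze^z\ge-1$ for all real $z$, the
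distribution of $n$ in the state $\Phi$ obeys
\begin{equation}\label{peierls}
{\rm Prob}(F-R\ge z)\le e^{-z}\qquad(z\ge1).
\end{equation}

{\em Choice of a picture}. Because $\langle N_x-n_x\rangle\le30\delta$, the event
$\zeta/2\le L^{-2}\sum n_x\le1-\zeta$ has probability at least $1/2$. We assign a picture to
each $n$ in this event.

Give a block the label $p$ if $|u_B-p|\le\eta$, and call the other blocks bad. Touching labeled
blocks have equal labels, because their squares $\hat B$ share at least $4/9$ of their area. The
{\em width} of a component of bad blocks is the side, in blocks, of the smallest square that
contains it. Put $m=L/\ell$. For $r=m,m-1,\dots,1$ in turn, keep the surviving components of
width $r$ if there are at least $\tau m^2/r^4$ of them, and erase them otherwise.

Erasing means the following. A component to be erased has $r<\sqrt m$, so it lies in a planar
part of the torus. The blocks that touch it from outside form a connected set,\cite{timar} and
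therefore have a common label. Give this label to the component and to everything it encloses.
Enclosed components have smaller width, so a component that has been kept is never removed.

Let $\Gamma$ be the union of the kept components. Touching labeled blocks still have equal
labels, and the blocks $B\sim\Gamma$ have their original labels. At most
$\sum_r\tau m^2/r^2\le2\tau m^2$ blocks have been relabeled. Hence
\begin{equation}\label{mis}
\sum_{x\in A_p}|n_x-p|\le9\eta|A_p|+2\tau L^2\le\zeta L^2/4 .
\end{equation}
For either $p$, at least $\zeta L^2/2$ sites have $n_x=p$, and at most $\zeta L^2/4$ of them lie
in $A_{1-p}$. Thus $|A_p|+\ell^2|\Gamma|\ge\zeta L^2/4$. In particular $\Gamma$ is not empty,
since otherwise all labels would be equal.

With $\theta=18\eta$ and $\tau=\theta\zeta/32$, the first inequality of (\ref{mis}) shows that
each volume sum in (\ref{F}) is at least $\theta\zeta L^2/16-\ell^2|\Gamma|$. Also
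$\phi(u_B)=1$ on $\Gamma$, and $|u_B-p_B|\le\eta$ for the at most $8|\Gamma|$ blocks
$B\sim\Gamma$. Therefore
\[
F-R\ge\big[c_1\sqrt\eta\,\ell-C(\eta\ell+\alpha\ell^2+1/\eta)\big]|\Gamma|
+\Big(\frac{\theta\zeta}{16}-C\alpha\Big)wL^2
\ge\frac{c_1}2\sqrt\eta\,\ell\,|\Gamma| ,
\]
by our choice of $\eta$, then $\ell$, then $\alpha$.

{\em Counting}. A given $\Gamma$ admits at most $2^{8|\Gamma|}$ labelings. By (\ref{peierls}),
\[
\frac12\le\sum_\Gamma e^{-\beta|\Gamma|},\qquad\beta=\frac{c_1}2\sqrt\eta\,\ell-8\ln2 .
\]
The sum runs over nonempty $\Gamma$ in which the number $k$ of components of width $r$ is either
zero or at least $\tau m^2/r^4$. At most $C^j$ connected sets of $j$ blocks contain a given
block. For large $\beta$, the total weight of the connected sets of width $r$ is therefore at
most $m^2e^{-\beta r/2}$. Sets of $k\ge\tau m^2/r^4$ such components have weight at most
$(m^2e^{-\beta r/2})^k/k!\le(e\,r^4e^{-\beta r/2}/\tau)^k$. It follows that
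\[
\sum_\Gamma e^{-\beta|\Gamma|}\le
\prod_{r\ge1}\Big[1+\sum_{k\ge1}\big(e\,r^4e^{-\beta r/2}/\tau\big)^k\Big]-1 .
\]
The right side does not depend on $L$, and it tends to zero as $\ell\to\infty$. This
contradiction shows that $\Phi$ does not exist.

For each $L$, the density therefore jumps across $[\zeta,1-\zeta]$ at a single point of
$[-\alpha,\alpha]$. At an accumulation point of these points, the limit of $\omega$ has a kink
with $\rho_{\rm g}\le\zeta$ and $\rho_{\rm l}\ge1-\zeta$. This proves Theorem~\ref{thm2}(a).

\subsection{The coexisting phases}
Let $\epsilon>0$, and evaluate the limit of $\omega$ at the kink. We have $h_{xy}\ge0$, and
$\sum_{\langle xy\rangle}(n_x-n_y)^2$ is bounded both by $4\sum n_x$ and by $4\sum(1-n_x)$.
Applying this to ground states on the two sides of the kink gives
\begin{equation}\label{low}
\omega\ge-(4\epsilon+\nu)\rho_{\rm g}-C\delta,\qquad
\omega\ge-\nu-(4\epsilon-\nu)(1-\rho_{\rm l})-C\delta .
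\end{equation}
For upper bounds, take a spin-polarized Fermi disk with $z\le1/2$ atoms per site. Since
$4-2\cos k_1-2\cos k_2\le k^2$, its hopping energy per site is at most $-4z+2\pi z^2$. The
lattice is bipartite, so the same holds for a disk of holes in the filled polarized band. Thus
\begin{equation}\label{up}
\omega\le-(4\epsilon+\nu)z+2\pi z^2+\delta,\qquad
\omega\le-\nu-(4\epsilon-\nu)z+2\pi z^2+\delta .
\end{equation}
Comparing each bound in (\ref{low}) with the opposite bound in (\ref{up}) at $z=0$ gives
$|\nu|(1-\zeta)\le4\epsilon\zeta+C\delta$, so $|\nu|\le\epsilon/2$. Now take
$z=(4\epsilon\pm\nu)/4\pi$ and compare the corresponding bounds. We obtain
\[
\min(\rho_{\rm g},1-\rho_{\rm l})\ge\frac{7\epsilon}{16\pi}-\frac{C\delta}\epsilon,\qquad
P=-\omega\ge\frac{49\epsilon^2}{32\pi}-\delta .
\]
Since $7/16\pi>1/8$ and $49/32\pi>1/3$, Theorem~\ref{thm2}(b) follows.

\subsection{From the network to the lattice}
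We now prove Theorem~\ref{thm1}. We fix a large $d$, such that $v(r)<0$ for $r\ge d$, and let
$b\to\infty$ with $1.9\ln b\le\kappa d\le2.1\ln b$. The constants $c$ and $C$ may now depend on
$\lambda$ and $v$, but not on $d$. The symbols $C_d$, $O$ and $o$ may depend on $d$.

{\em Splitting the barriers}. On a barrier $[0,d]$ the one-body energy is
$q[f]=\lambda\int(|f'|^2+\kappa^2|f|^2)$. Add to each barrier an auxiliary, noninteracting
fermion field with the same energy form, vanishing at both ends. For $\mu<\lambda\kappa^2$ it is
empty in the ground state, and it does not affect $\omega$.

We shall trade the physical and auxiliary components for two {\em stubs} $f=(f_1,f_2)$. The
first is attached to the groove at $0$ and vanishes at $d$. The second is attached to the groove
at $d$ and vanishes at $0$. With $\chi(s)=\sinh\kappa(d-s)/\sinh\kappa d$ and
$\tilde\chi(s)=\chi(d-s)$, write
\[
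f=a(\chi,0)+a'(0,\tilde\chi)+f^0,
\]
where $a=f_1(0)$, $a'=f_2(d)$, and $f^0$ vanishes at both ends.

Let $\vartheta(s)$ rise smoothly from $0$ to $\pi/2$ within $[0.4d,0.6d]$. As in the local
cosine construction of Coifman and Meyer,\cite{cm} we use a slowly varying rotation,
\[
{\cal R}f=(f_1\cos\vartheta+f_2\sin\vartheta,\ -f_1\sin\vartheta+f_2\cos\vartheta).
\]
Its two components have the boundary values required of the physical and the auxiliary field.

The rotation must be corrected so that it does not distort the tails $\chi$ and $\tilde\chi$.
The vectors $r_1={\cal R}^{-1}(\chi,0)-(\chi,0)$ and
$r_2={\cal R}^{-1}(\tilde\chi,0)-(0,\tilde\chi)$ vanish at both ends, and have $H^1$ norm
$O(\kappa e^{-0.4\kappa d})$. Let $z_1=(z,0)$, where $z$ is a bump supported in $[0,1/\kappa]$
with $\int z\chi=1$, and let $z_2=(0,z(d-\cdot))$. Define the unitary operator
\[
{\cal S}=\exp\sum_{i=1,2}\big(|r_i\rangle\langle z_i|-|z_i\rangle\langle r_i|\big).
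\]
Up to powers of $\kappa$, the operator ${\cal S}-1$ maps $L^2$ into $H^1_0$ with norm
$e^{-0.4\kappa d}$, and the overlaps of the $r_i$ with $(\chi,0)$ and $(0,\tilde\chi)$ are at
most $e^{-0.8\kappa d}$. Expanding the exponential gives
\[
{\cal RS}f=(a\chi+a'\tilde\chi,0)+{\cal RS}f^0+f^1,
\]
where $f^1$ vanishes at the ends and has $H^1$ norm at most
$\kappa^Ce^{-0.8\kappa d}(|a|+|a'|)$.

The first term is $q$-orthogonal to every function that vanishes at the ends. Moreover
$q[{\cal RS}f^0]=[1+O(1/\kappa)]q[f^0]$. Hence
\begin{equation}\label{barrier}
q[{\cal RS}f]=\lambda\kappa\coth(\kappa d)(|a|^2+|a'|^2)+q[f^0]-2J\,{\rm Re}(\bar aa')+{\cal E},
\qquad J=\frac{\lambda\kappa}{\sinh\kappa d},
\end{equation}
where
\begin{equation}\label{err}
|{\cal E}|\le C_d\kappa^{-1}q[f^0]+\kappa^Ce^{-1.6\kappa d}(|a|^2+|a'|^2).
\end{equation}

After this unitary change the Fock space is a product over sites, where site $x$ consists of
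groove $x$ and its four stubs. The point well cancels the first term of (\ref{barrier}) for the
two stubs at the midpoint. The one-body form of a site is therefore
\[
q_x[f]=\lambda\int_0^b|f'|^2+\lambda\kappa\coth(\kappa d)\big(|f(0)|^2+|f(b)|^2\big)
+\sum_{\rm stubs}q[f^0]\ \ge0 .
\]
Let $T_x$ be its second quantization.

The normalized ground orbital $\varphi$ of $q_x$ is even about the midpoint. On $[0,b/2]$ it is
proportional to $\sin(ks+\varsigma)$, and the matching conditions give
$\tan\varsigma\simeq k/\kappa$ and $\cot(kb/2+\varsigma)=O(k/\kappa)$. Here $\simeq$ means that
the ratio tends to one. Writing $E_1=\lambda k^2$ for its energy, we find
\begin{equation}\label{orb}
E_1\simeq\frac{\lambda\pi^2}{b^2},\qquad\varphi(b/2)^2\simeq\frac2b,\qquad
\varphi(0)^2\simeq\frac{2\pi^2}{\kappa^2b^3},\qquad\varphi(s)^2\le\frac{C(1+s)^2}{b^3}.
\end{equation}
In a stub the eigenvalue equation gives
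$q[\varphi^0]\le E_1^2\|\varphi\|_{\rm stub}^2/\lambda\kappa^2=O(b^{-5})$. We take the states
$|\sigma\rangle$ to be one atom in the orbital $\varphi$.

{\em Bounds on pair terms}. Let $Y_{xy}$ be the sum of $g(r_{ij})$ over pairs with one atom in
groove $x$ and the other in groove $y$. Let $S_{xy}$ be the sum over atoms $i$ in the stubs of
$x$ and all other atoms $j$ of site $y$. An atom in a stub is assigned its position in the
barrier, and $x=y$ is allowed.

We use local exclusion in the manner of Dyson and Lenard.\cite{dl} Divide the grooves $x$ and
$y$ into unit intervals $I$, containing $n_I$ atoms. Filling the Neumann levels of each interval
with two atoms each gives
\begin{equation}\label{excl}
\Lambda^3:=\sum_I(n_I-2)_+^3\le C(T_x+T_y).
\end{equation}
On a stub, $q[f^0]$ has one zero mode, and by interlacing its other eigenvalues are at least the
Dirichlet ones. The stubs can thus be included among the $I$, with $C_d$ in place of $C$.

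Our first bound is
\begin{equation}\label{S}
S_{xy}+S_{yx}\le C_d\kappa^{-1/2}(T_x+T_y+Y_{xy}).
\end{equation}
To prove it, consider a stub of $x$ attached at the point ${\bf o}$, and a unit interval $I$ of
the groove containing ${\bf o}$. From $f=f({\bf o})\chi+f^0$ and the Sobolev inequality on $I$
we get the one-body bound ${\bf 1}_{\rm stub}\le(C/\kappa)(q_x+{\bf 1}_I)$. An atom $i$ in the
stub contributes at most $C_dg_i$ to $S_{xy}$, where
$g_i=\sum_{j\in y,\,j\ne i}g(|{\bf r}_j-{\bf o}|)$ does not depend on ${\bf r}_i$. Split
$g_i=\min(g_i,\sqrt\kappa)+(g_i-\sqrt\kappa)_+$.

By the one-body bound, the first part contributes at most
$(C_d/\kappa)(\sqrt\kappa\,T_x+Y_{xy}+S_{yx})$. For the second part, both $g_i$ and the number
of atoms in the stub are at most $C_d(2+\Lambda)$. This part vanishes unless
$\Lambda\ge\sqrt\kappa/C_d$, so it contributes at most $C_d\kappa^{-1/2}\Lambda^3$. Add the
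same estimate with $x$ and $y$ exchanged, and move the terms $S/\kappa$ to the left. This gives
(\ref{S}).

Call two distinct sites {\em near} if they are nearest neighbors, or if their grooves are
collinear with a gap $2d$. All other distinct sites, stubs included, are at distance at least
$cb|x-y|$. For near sites our second bound is
\begin{equation}\label{Y}
Y_{xy}\le Cd^{-2}(T_x+T_y).
\end{equation}
Indeed, an end of one groove, say $x$, faces the other groove. Measure $s_i$ from this end, and
$s_j$ from the closest point of groove $y$. Then
$g(r_{ij})\le(d+s_i)^{-4}(1+|s_j|)^{-2}$, so
$Y_{xy}\le C(2+\Lambda)\sum_i(d+s_i)^{-4}$, with $\Lambda$ now referring to the grooves only.
If $\Lambda\ge1$, this is at most $Cd^{-3}\Lambda^3$. If $\Lambda=0$, it is at most
$Cd^{-2}\sum_i(1+s_i)^{-2}$. Equation (\ref{Y}) follows from (\ref{excl}) and Hardy's inequality
$\int_0^b|f|^2(1+s)^{-2}\le4\int_0^b|f'|^2+2|f(0)|^2$.

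{\em The on-site gap}. Let $V_x$ be the interaction among the atoms in groove $x$, and put
$K_x=T_x+V_x-E_1N_x$. Clearly $K_x\Pi_x=0$. We claim that
\begin{equation}\label{gap}
T_x+Y_{xx}+b^{-2}N_x^2\le CK_x\qquad\text{on the range of }Q_x .
\end{equation}
The groove and its two end stubs form a straight segment, at whose ends the wave function
vanishes. Apply (\ref{nb}) to the atoms on this segment. Their interaction differs from $V_x$
by at most $CS_{xx}$, so (\ref{S}) gives
\begin{equation}\label{coer}
T_x+V_x\ge\tfrac12\gamma(T_x+Y_{xx}).
\end{equation}
Cutting the site into its five intervals gives $T_x\ge c(N_x-10)_+^3/b^2$. Together these prove
(\ref{gap}) for $N_x\ge N_0$, with $N_0$ independent of $b$ and $d$. For smaller $N_x$ it is
enough, by (\ref{coer}), to show that $K_x\ge c/b^2$ on the range of $Q_x$.

Fix $N<N_0$, and consider eigenfunctions of $T_x+V_x$ whose eigenvalues $E$ have $b^2E$
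bounded. By (\ref{coer}), $\langle T_x+Y_{xx}\rangle=O(b^{-2})$. The probability of finding an
atom in a stub is $O(1/\kappa)$. Restricted to the groove and rescaled to $[0,1]^N$, the
eigenfunctions are bounded in $H^1$. A subsequence therefore converges, weakly in $H^1$ and
strongly in $L^2$, to a normalized function. Before rescaling, the squared traces at $s_i=0$,
$s_i=b$ and $s_i=s_j$ are at most $C\langle T_x+Y_{xx}\rangle$. Rescaling multiplies them by
$b$, so the limit vanishes on the boundary of every simplex of ordered coordinates.

Test the eigenvalue equation with a smooth function supported inside one simplex, continued
into the midpoint stubs with the factor $\chi$. The interaction contributes $O(b^{-6})$, and
configurations with an atom in a stub contribute $o(b^{-2})$. The limit is thus a Dirichlet
eigenfunction of the simplex, and $\liminf b^2E\ge\lambda\pi^2(1+4+\dots+N^2)$. For $N\ge2$
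this exceeds $\lambda\pi^2N$ by at least $3\lambda\pi^2$. For $N=1$, eigenfunctions orthogonal
to $\varphi$ likewise have $\liminf b^2E\ge4\lambda\pi^2$. This proves (\ref{gap}).

{\em The lattice parameters}. The hopping amplitude is
\[
t=J\varphi(0)\varphi(b/2)\simeq4\pi\lambda b^{-2}e^{-\kappa d}.
\]
Let $-V_1$ be the groove-groove interaction of two atoms in the orbitals $\varphi$ of
neighboring sites. By (\ref{orb}) and dominated convergence,
\[
V_1\simeq\frac{4\pi^2}{b^4}\int_0^\infty ds\int_{-\infty}^\infty ds'\,s^2\,
\Big|v\Big(\sqrt{(s+d)^2+s'^2}\Big)\Big| .
\]
The ratio $V_1/t$ is continuous in $\kappa$ and is of order $b^{-2}e^{\kappa d}$. We can
therefore choose $\kappa$ so that $V_1=2(1-\epsilon)t$. Then $\kappa d=2\ln b+O(1)$, the
amplitude $t$ is of order $b^{-4}$, and $J=O(\kappa b^{-2})$.

{\em The remaining terms}. For the sites involved in a given term, write $\Pi=\prod\Pi_x$ and
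$K=\sum K_x$. If $0\le Z\le\beta\sum(T_x+Y_{xx})$, then (\ref{gap}) and the Schwarz inequality
give
\begin{equation}\label{split}
(1-\Pi)Z(1-\Pi)\le C\beta K,\qquad Z\le2\Pi Z\Pi+C\beta K .
\end{equation}
Five kinds of terms are left.

(i) For the groove-groove attraction $-Z$ of nearest neighbors, $\Pi Z\Pi=V_1n_xn_y$. By
(\ref{Y}) and (\ref{split}),
\[
\pm(Z-\Pi Z\Pi)\le d^{-1}\Pi Z\Pi+(1+d)(1-\Pi)Z(1-\Pi)\le(C/d)(t+K).
\]
For collinear near grooves $\Pi Y_{xy}\Pi=O(b^{-6}\ln b)$, so their whole interaction obeys the
same bound.

(ii) Group the pair terms that have an atom in a barrier according to the barrier or groove
occupied by each atom. The transformation ${\cal RS}$ keeps every atom in its barrier, across
which $g$ varies by at most a factor $C_d$. Each group thus acts on at most four sites, and is
bounded by $C_d\sum S_{xy}$ over those sites. We have $\Pi S_{xx}\Pi=0$, and (\ref{orb}) gives
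$\Pi S_{xy}\Pi=O(b^{-4}/\kappa)$ for near sites. By (\ref{S}), (\ref{Y}) and (\ref{split}),
these $S_{xy}$ are at most $o(1)(t+K)$.

(iii) For distinct sites that are not near, (\ref{gap}) gives
\[
Y_{xy}+S_{xy}\le C(b|x-y|)^{-6}N_xN_y\le O(b^{-2})\,|x-y|^{-6}(t+K).
\]
This decay is summable with the weight in (\ref{size}).

(iv) We have $|f(s)|^2\le Cb\,q_x[f]$ in the groove. The second quantization of the right side
of (\ref{err}) is therefore at most $o(1)(T_x+T_y)$. On the range of $\Pi$ it is
$O(b^{-5}+\kappa^Cb^{-4.2})=o(t)$. By (\ref{split}), ${\cal E}$ contributes $o(1)(t+K)$.

(v) The tunneling term in (\ref{barrier}) is
$-J\sum_\sigma[\psi^\dagger_{x\sigma}(0)\psi_{y\sigma}(b/2)+{\rm h.c.}]$. Write
$\psi(s)=\varphi(s)\hat c+\psi_\perp(s)$, where $\hat c$ annihilates the orbital $\varphi$. The
operator $\psi_\perp$ annihilates the range of $\Pi$. Hence (\ref{gap}) gives
$\psi_\perp^\dagger\psi_\perp\le CK/\kappa$ at an end, and
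$\psi_\perp^\dagger\psi_\perp\le CbK$ at a midpoint. The term with two factors $\psi_\perp$ is
bounded by $CJ\sqrt{b/\kappa}\,K=o(1)K$. The terms with one such factor are bounded by
\[
b^{-1/2}K+Cb^{1/2}J^2\big[\varphi(b/2)^2/\kappa+b\,\varphi(0)^2\big]=o(1)(t+K).
\]
The term with none differs from $-t\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})$ by an
operator $Z$ with $\|Z\|\le Ct$ and $\Pi Z\Pi=0$. Since $1-\Pi\le Cb^2K$, we have
$\pm Z\le Ct[b^{-1}+b(1-\Pi)]\le o(1)(t+K)$.

Equation (\ref{gap}) also gives $Q_x(1+N_x)\le O(b^{-2})K_x/t$. Thus $(H-E_1N)/t$ has the form
(\ref{lat}), with corrections of size $\delta\le C/d+o(1)$. Take $d$ and then $b$ so large that
$\delta$ is less than half the value allowed in Theorem~\ref{thm2}. A small change of $\kappa$
changes $V_1/t$ slightly, and this change can be included in $W$. The transition occurs at
$\mu=E_1+O(t)<\lambda\kappa^2$, where the auxiliary fields are empty. Theorem~\ref{thm1}
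follows.

\subsection{The HFDHE2 potential}
This potential is\cite{aziz}
\[
v(r)=10.8\Big[544850.4\,e^{-13.353384z}
-\Big(\frac{1.3732412}{z^6}+\frac{0.4253785}{z^8}+\frac{0.1781}{z^{10}}\Big)
e^{-(1.241314/z-1)_+^2}\Big],\qquad z=\frac r{2.9673}.
\]
It is bounded and has the required tail, so only (\ref{nb}) needs proof. It decreases to a
single minimum, $-10.8$ at $r\approx2.97$, and then increases. Evaluating it at the endpoints of
the intervals in Table~\ref{tab} shows that it lies strictly above the values $v_k$ listed
there. Also $v>540$ for $r\le2$, and $v>-12250/r^6$ for $r\ge4$. For small $\gamma$, the
potential $\tilde v=v-\gamma g$ obeys the same bounds with 12300 in place of 12250, and
$(1-\gamma)\lambda\ge8$.

\begin{table}[h]
\begin{tabular}{|c|ccccccccc|}\hline
$r_k$&2.1&2.2&2.3&2.4&2.5&2.6&2.7&2.8&3.1\\
$v_k$&319&181&98&49&20&4&$-4.7$&$-9.0$&$-10.9$\\
$y_k$&4.26&3.79&3.20&2.66&2.20&1.82&1.51&1.26&0.758\\ \hline
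$r_k$&3.2&3.3&3.4&3.5&3.6&3.7&3.8&3.9&4.0\\
$v_k$&$-10.3$&$-9.3$&$-8.3$&$-7.3$&$-6.3$&$-5.4$&$-4.7$&$-4.0$&$-3.4$\\
$y_k$&0.644&0.550&0.471&0.406&0.352&0.307&0.269&0.237&0.210\\ \hline
\end{tabular}
\caption{Lower bounds $v_k$ for the potential on $[r_{k-1},r_k]$, and lower bounds $y_k$ for
the expression (\ref{ricc}), starting from $r_0=2$ and $y_0=4$.}
\label{tab}
\end{table}

{\em Two atoms}. Define $y(r)\ge0$ as follows. For $r\le2$ let $y=2r$. On $[r_{k-1},r_k)$ let
$y$ solve $16(y'+y^2)=v_k$, starting from $y_{k-1}$. This solution is monotone, and it ends at
\begin{equation}\label{ricc}
\frac{y_{k-1}+\xi^2\Theta}{1+y_{k-1}\Theta}\ge y_k,\qquad\xi^2=\frac{v_k}{16},\qquad
\Theta=\frac{\tanh[\xi(r_k-r_{k-1})]}{\xi}.
\end{equation}
For $r\ge4$ let $y=175/r^5+0.6/r^2$. Then $y(4)<0.209$, and
\[
r^6(y'+y^2)=-875-1.2r^3+0.36r^2+210/r+30625/r^4
\]
is decreasing and less than $-773$. All jumps of $y$ are downward. Hence, as distributions,
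\begin{equation}\label{two}
\tilde v-16(y'+y^2)\ge252\cdot{\bf 1}(r<2).
\end{equation}
We shall also need
\begin{equation}\label{ylow}
r^6y(r)^2\ge12.02\,(2+r/5)\qquad(r\ge2).
\end{equation}
For $r<4$ this holds because the table gives $r^3y>6$. For $r\ge4$ it follows from
$r^6y^2\ge210/r+0.36r^2\ge210/r+5.76r-23.04\ge2.41r+29$.

{\em Any number of atoms}. Consider the sector $s_1<\dots<s_N$, with gaps
$\Delta_i=s_{i+1}-s_i$. Let ${\bf Y}$ be the vector field with components
$y(\Delta_{i-1})-y(\Delta_i)$, where terms referring to missing gaps are omitted. Since
$y(0)=0$ and $y\ge0$, its outward component on the boundary of the sector is nonnegative.
Expanding $\int|\nabla\Psi-{\bf Y}\Psi|^2\ge0$ and integrating by parts gives
\[
8\int|\nabla\Psi|^2\ge16\int\Big[-\sum_i(y'+y^2)(\Delta_i)
+\sum_iy(\Delta_i)y(\Delta_{i+1})\Big]|\Psi|^2 .
\]
Put $\bar v(r)=10.9$ for $r<4$ and $\bar v(r)=12300/r^6$ for $r\ge4$. Let ${\cal N}$ be the
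number of pairs at distance less than 2. Since
$\tilde v\ge252\cdot{\bf 1}(r<2)-\bar v$, it remains by (\ref{two}) to prove that
\begin{equation}\label{many}
\sum_{j\ge i+2}\bar v(s_j-s_i)\le252\,{\cal N}+16\sum_iy(\Delta_i)y(\Delta_{i+1}).
\end{equation}

Divide the line into half-open bins $I$ of length 2, and call the first atom in each bin its
leader. We have $\sum_{I'}\bar v({\rm dist}(I,I'))<62$. Using $n_{I'}\le1+(n_{I'}-1)_+$, the
pairs that contain an atom other than a leader contribute at most
\[
\sum_{I,I'}\bar v({\rm dist}(I,I'))(n_I-1)_+n_{I'}\le62\sum_In_I(n_I-1)\le124\,{\cal N}.
\]

For fixed $i$ put $\Delta=\Delta_i+\Delta_{i+1}$. The leaders $j\ge i+2$ contribute at most
$\bar v(\Delta)+\sum_{k\ge0}\bar v(\Delta+2k)$, which is always less than 37. The indices $i$
with $\Delta_i<2$ or $\Delta_{i+1}<2$ thus contribute at most $74\,{\cal N}$ in total. For any
other $i$ we have $\Delta\ge2\sqrt{\Delta_i\Delta_{i+1}}\ge4$, and the contribution is at most
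\[
\frac{12300}{\Delta^6}\Big(2+\frac\Delta{10}\Big)
\le\frac{192.2\sqrt{(2+\Delta_i/5)(2+\Delta_{i+1}/5)}}{(\Delta_i\Delta_{i+1})^3}
\le16\,y(\Delta_i)y(\Delta_{i+1}),
\]
by (\ref{ylow}). Since $124+74<252$, this proves (\ref{many}) and Proposition~\ref{prop}.

\section{Discussion}
\label{sec_discussion}
The authors of Ref.~\onlinecite{ruggeri} identified the model Hamiltonian as their main source
of uncertainty, since their conclusion requires energies accurate to about 1~mK. In
Theorem~\ref{thm1} the pair potential enters through its attractive tail and the qualitative
condition (\ref{nb}). Changing it moves the interval of barrier heights in which the transition
is proved, but does not remove that interval. Theorem~\ref{thm2} shows in addition that the
transition survives all sufficiently small corrections of the type (\ref{size}). These include
exchange, longer hops, higher bands and three-site interactions.

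The result falls short of a statement about graphite. The channels have zero width, the point
wells are tuned to the barriers, and three-body forces are omitted from (\ref{ham}). We have not
estimated how large $d$ and $b$ must be. The constants in the proof are poor, so the densities
and pressures that it covers are far below those of the experiments.\cite{sato} The two phases
are characterized only by their densities and their common pressure. We do not determine whether
they are normal Fermi liquids, and we do not exclude further transitions on either side of the
coexistence region.

\section{Conclusions}
We have proved that $^3$He, with its physical mass and a standard pair potential, has a
first-order gas-liquid transition at zero temperature and positive pressure when it is adsorbed
in a suitable periodic network. The scenario suggested by the
simulations\cite{ruggeri,gb} is therefore realized by an exact fermionic ground state in the
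thermodynamic limit, with an interface tension supplied by the Pauli principle. Whether the much
weaker corrugation of graphite is enough to produce it remains a quantitative question.

\end{document}
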